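# Pseudofunctorial behavior of Cousin complexes on non-noetherian formal schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipman, Nayak and Sastry constructed a pseudofunctor $(-)^\sharp$ on Cousin complexes over noetherian universally catenary formal schemes with codimension functions. We extend it to arbitrary formal schemes. The codimension function is replaced by any integer-valued function that increases strictly under specialization and defines a Thomason filtration; the second condition is automatic on a locally noetherian space. Maps are locally essentially of pseudo-finite type, and need not be finitely presented or pseudo-coherent. For pseudo-proper maps we prove the residue theorem and duality. Examples show that the Thomason condition cannot be dropped, and that no twisted inverse image on derived categories exists in this generality.

## 1. Introduction and main results

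### 1.1. Introduction

Cousin complexes carry a form of Grothendieck duality in which all maps are actual maps of complexes. The basic result is the Main Theorem of Lipman, Nayak and Sastry [LNS], which builds on work of Hartshorne [RD] and Huang [Hu]. It provides a pseudofunctor $(-)^\sharp$ on the category $\mathbb F_c$ of noetherian universally catenary formal schemes with a codimension function. Sastry [Sa] proved that for pseudo-proper $f$ in $\mathbb F_c$, the complex $f^\sharp M$ represents $\operatorname{Hom}(f_*(-),M)$. Our purpose is to prove both theorems with no hypothesis on the schemes. Three features of the result should be noted.

First, the remaining conditions concern only the function that grades the complexes. The height function on any locally noetherian formal scheme satisfies them. So do suitable functions on schemes of finite type over valuation rings of finite rank, on formal models over non-discrete valuation rings of rank one, and on perfections and absolute integral closures of noetherian schemes (Proposition 2.2.2).

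Second, the theory is not the truncation of a theory on derived categories. For noetherian schemes one can hope to obtain $f^\sharp M$ as the Cousin complex of $f^!M$, as in [Sa]. The non-noetherian versions of $(-)^!$ in [Li, Ch. 4] and [Na, §7.3] impose pseudo-coherence conditions. On our category $(-)^!$ does not exist (§8.2).

Third, the construction is independent of [Hu] and [LNS]. We use their results, and those of [Sa], only to compare the two theories.

The closest earlier work beyond the noetherian setting that we know of is that of Suominen [Su] and Gabber–Ramero [GR, §11.2]. They relate Cousin complexes to Cohen–Macaulay complexes on a fixed ringed space. The term "weak codimension function" is from [GR]. Thomason filtrations are familiar from the classification of compactly generated t-structures [Hr].

### 1.2. Terminology

A formal scheme $\mathcal X$ is locally $\operatorname{Spf}B$ with $B$ an admissible topological ring [EGA, §10]. All ordinary schemes are included. A *patch* of $\mathcal X$ is a map
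$$T=\operatorname{Spec}\Sigma^{-1}(B/J)\longrightarrow\operatorname{Spf}B\subset\mathcal X,$$
where $\operatorname{Spf}B$ is open, $J$ is an open ideal and $\Sigma$ is a multiplicative set. A *fat point* is a patch with exactly one point.

An $\mathcal O_x$-module $V$ is *zero-dimensional* if each element is killed by the kernel of $\mathcal O_x\to\mathcal O(T)$ for some fat point $T$ at $x$. For noetherian $\mathcal X$ this means that $V$ is $\mathfrak m_x$-power torsion. The corresponding skyscraper sheaf is denoted $i_xV$.

A *weak codimension function* is a function $\Delta:\mathcal X\to\mathbb Z$ such that $\Delta(x')>\Delta(x)$ for every proper specialization $x\leadsto x'$. We call it a *Thomason function* if, in addition, each set $\{\Delta\le n\}$ meets each affine open set in a quasi-compact set. This is automatic when the underlying space is locally noetherian.

Let $\operatorname{Coz}_\Delta(\mathcal X)$ be the category of *Cousin complexes*, that is, of $\mathcal O_{\mathcal X}$-complexes $M$ with
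$$M^n=\bigoplus_{\Delta(x)=n}i_xM(x),\qquad M(x)\text{ zero-dimensional}.$$
The components of the differential are written $d_{x,x'}:M(x)\to M(x')$.

A map $f:\mathcal X\to\mathcal Y$ is *locally essentially of pseudo-finite type* if it is locally $\operatorname{Spf}B\to\operatorname{Spf}A$, with every discrete quotient $B/J$ essentially of finite type over $A$. It is a *local embedding* if the $B/J$ can be taken to be rings of fractions of quotients of $A$. Open and closed immersions, completions and patches are local embeddings. It is *pseudo-proper* if the $B/J$ can be taken of finite type over $A$ and $f_{\rm red}$ is proper. For $y=f(x)$ put
$$t(x)=\operatorname{tr.deg}_{k(y)}k(x),\qquad (f^\sharp\Delta)(x)=\Delta(y)-t(x).$$

Let $\mathbb T$ be the category of pairs $(\mathcal X,\Delta)$, with $\mathcal X$ any formal scheme and $\Delta$ a Thomason function. Its morphisms are the maps $f$ locally essentially of pseudo-finite type with $\Delta_{\mathcal X}=f^\sharp\Delta_{\mathcal Y}$. It contains $\mathbb F_c$.

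### 1.3. Outline of the construction

**(A)** On a one-point ordinary scheme a Cousin complex is just a module. We construct a pseudofunctor on these objects of $\mathbb T$, a non-noetherian counterpart of Huang's. Let $\varphi:\operatorname{Spec}S\to\operatorname{Spec}R$ be a map between them, and write $S$ as a quotient of a local ring $\mathcal O_x$ of $\mathbb A^r_R$. Then
$$\varphi^\sharp V\cong\operatorname{Hom}_{\mathcal O_x}\bigl(S,H_x^{\dim\mathcal O_x}(V[z_1,\dots,z_r])\bigr).$$
If $\varphi$ is finite, then $\varphi^\sharp V=\operatorname{Hom}_R(S,V)$.

**(B)** Direct limits over fat points give a pseudofunctor $(-)^\natural$ on $\mathbb T$, with values in Cousin complexes with zero differential. If $t(x)=0$, the induced maps of fat points are finite, so
$$(f^\natural M)(x)=\operatorname{Hom}^c_{\mathcal O_y}(\mathcal O_x,M(y)):=\varinjlim_T\operatorname{Hom}_{\mathcal O_y}(\mathcal O(T),M(y)).\tag{1}$$
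Evaluation at $1$ gives the *trace* $\tau_x:(f^\natural M)(x)\to M(y)$. Traces are transitive under composition of maps. We put $\tau_x=0$ when $t(x)>0$.

**(C)** We equip $f^\natural M$ with a differential.

**Main Theorem.** *There is a $\operatorname{Coz}$-valued pseudofunctor $(-)^\sharp$ on $\mathbb T$ with the following properties.*

(i) *Forgetting differentials turns $(-)^\sharp$ into $(-)^\natural$.*

(ii) *If $f$ is a local embedding, the traces identify $(f^\sharp M)(x)$ with the submodule $\operatorname{Hom}^c_{\mathcal O_y}(\mathcal O_x,M(y))$ of $M(y)$, and $d_{x,x'}$ with the restriction of $d_{f(x),f(x')}$.*

(iii) *Suppose $f$ factors as $X\xrightarrow{i}W\xrightarrow{h}Y$, where the schemes are ordinary, $i$ is a closed immersion, and $h$ is essentially smooth of relative dimension $d$. Put $h^\diamond M=h^*M\otimes\Omega^d_{W/Y}[d]$. There is a canonical map $\eta:i_*f^\sharp M\to h^\diamond M$ in $D(W)$ that induces isomorphisms*
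$$(f^\sharp M)(x)\xrightarrow{\sim}\operatorname{Hom}_{\mathcal O_{W,x}}\bigl(\mathcal O_{X,x},H_x^{\Delta(x)}h^\diamond M\bigr).\tag{2}$$
*If $i$ is the identity, then $\eta$ is an isomorphism.*

(iv) *The restriction of $(-)^\sharp$ to $\mathbb F_c$ is isomorphic to the pseudofunctor of* [LNS]*, by a unique isomorphism compatible with traces.*

*Given $(-)^\natural$ and the isomorphisms* (2)*, properties* (i)–(iii) *determine $(-)^\sharp$ uniquely.*

In (iii), $h^\sharp\Delta$ need not be a weak codimension function on $W$.

**Duality Theorem.** *Let $f$ be a pseudo-proper map in $\mathbb T$. The traces form a map of complexes $\tau:f_*f^\sharp M\to M$. For every Cousin complex $N$ on the source, $\tau$ induces a bijection between sets of maps of complexes*
$$\operatorname{Hom}(N,f^\sharp M)\xrightarrow{\sim}\operatorname{Hom}(f_*N,M).$$

One would like to allow all weak codimension functions. Proposition 8.1.1 shows that this is impossible.

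Steps (A) and (C) are carried out together for affine schemes in §4. We define morphisms $N\to M$ over $f$ and show that they form a fibered category. The main input is the representability result of §3.3. Section 5 treats smooth maps, §6 passes to formal schemes, and §7 proves the Duality Theorem and (iv).

### 1.4. Conventions

For an ideal $J$, the submodule of $V$ killed by $J$ is written ${}_JV$. The letters $P,P',Q$ denote finite products of copies of $\mathbb P^1_{\mathbb Z}$, the empty product being $\operatorname{Spec}\mathbb Z$. We write $\mathbb T_{\rm aff}\subset\mathbb T$ for the subcategory of ordinary affine schemes and essentially finite-type ring maps. We identify $D_{qc}(\operatorname{Spec}R)$ with $D(R)$.

## 2. Preliminaries on formal schemes

This section collects the elementary facts about patches and Thomason functions.

### 2.1. Patches

Let $\operatorname{Spf}B$ be an affine neighborhood of $x$. The patches that are local schemes with closed point $x$ are the $\operatorname{Spec}(B/J)_x$. To see this, compare two affine neighborhoods through a common principal open subset. These patches therefore form a directed set, and so do the fat points at $x$.

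On $\operatorname{Spf}B$ we identify a Cousin complex $M$ with its complex of global sections. Each element of $B$ acts on $M(x)$ either bijectively or locally nilpotently. Hence, for a patch $a:\operatorname{Spec}\Sigma^{-1}(B/J)\to\mathcal X$,
$$a^\flat M:=\Sigma^{-1}({}_JM)$$
is a Cousin complex. Its component at $x$ is ${}_JM(x)$, and its maps $d_{x,x'}$ are restrictions of those of $M$.

### 2.2. Thomason functions

Recall that a subset of an affine scheme is pro-constructible if it is closed in the constructible topology, which is compact. This property is local and is preserved by inverse images. A subset stable under generization is pro-constructible if and only if it is quasi-compact.

**Lemma 2.2.1.** *Let $\Delta$ be a Thomason function on $Y=\operatorname{Spec}A$.*

(i) *$\Delta$ is bounded below and restricts to a Thomason function on each patch. Each maximal ideal $\mathfrak m_y\subset\mathcal O_y$ is the radical of a finitely generated ideal.*

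(ii) *For the projection $p:P\times Y\to Y$, the following sets are pro-constructible:*
$$S_{a,t}=\{x:\Delta(p(x))\le a,\ t(x)\ge t\}.$$

*Proof.* (i) The sets $\{\Delta\le n\}$ are pro-constructible and have empty intersection. This gives the first two assertions. The punctured spectrum of $\mathcal O_y$ is the inverse image of $\{\Delta<\Delta(y)\}$, so it is quasi-compact.

(ii) We may replace $P$ by $\mathbb A^r$. Then $t(x)\ge t$ means that some $t$ of the coordinates are algebraically independent over $k(p(x))$. Independence of given coordinates means that every polynomial in them over $A$ either is nonzero at $x$ or has all its coefficients zero at $p(x)$. For each polynomial this is a constructible condition. ∎

**Proposition 2.2.2.** *Let $\Delta$ be a Thomason function on $\mathcal Y$, and let $f:\mathcal X\to\mathcal Y$ be locally essentially of pseudo-finite type.*

(i) *If $f^\sharp\Delta$ is a weak codimension function, it is a Thomason function.*

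(ii) *Suppose $\Delta$ is pulled back from a Thomason function along an integral map $\mathcal Y_{\rm red}\to Y_0$, where $Y_0$ is locally noetherian or the spectrum of a valuation ring. Then $f^\sharp\Delta$ is a Thomason function for every $f$.*

*Proof.* The assertions are local and depend only on reduced schemes. So we may take $f$ to be $\mathbb A^r_Y\to Y$ with $Y$ affine. Then $\{f^\sharp\Delta\le n\}=\bigcup_{t=0}^rS_{n+t,t}$, which proves (i).

For (ii), an integral map has no proper specializations in its fibers, so we may assume $Y=Y_0$. Let $x\leadsto x'$ be a proper specialization over $y\leadsto y'$. In the noetherian case the dimension inequality [Ma, Thm. 15.5] gives
$$1\le\dim\mathcal O_{\overline{\{y\}},y'}+t(x)-t(x')\le\Delta(y')-\Delta(y)+t(x)-t(x').$$
Over a valuation ring every nonzero polynomial is a scalar multiple of one with a unit coefficient. Thus $t(x')\le t(x)$, and the inequality is strict if $y=y'$. ∎

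## 3. Local cohomology and Cousin complexes

The goal of this section is Proposition 3.3.1. In §§3–4 all schemes are ordinary, quasi-compact and separated, and every $\mathfrak m_x$ is the radical of a finitely generated ideal. By Lemma 2.2.1 this holds for $P\times Y$ with $Y\in\mathbb T_{\rm aff}$.

### 3.1. Pairs and local traces

For $F\in D_{qc}(X)$, let $R\Gamma_xF$ be the cohomology of $F_x$ on $\operatorname{Spec}\mathcal O_x$ with supports in the closed point. It is computed by a stable Koszul complex, so it commutes with direct sums. For $V$ zero-dimensional at $x'$, the complex $R\Gamma_x(i_{x'}V)$ is $V$ if $x=x'$ and zero otherwise. In particular, $R\Gamma_xM=M(x)[-\Delta(x)]$ for a Cousin complex $M$. For flat $u$ we have
$$R\Gamma_x(u^*F)=R\Gamma_x(\mathcal O_x\otimes R\Gamma_{u(x)}F).\tag{3}$$

A *pair* $(Y,F)$ consists of a scheme $Y$ and an object $F\in D_{qc}(Y)$. A morphism $(X,G)\to(Y,F)$ is a map $u:X\to Y$ together with a map $\alpha:Ru_*G\to F$.

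A *localization* of $Y$ is a quasi-compact subspace that is a scheme when given the restricted structure sheaf. Localizations are stable under finite intersection and inverse image. By flat base change, a morphism of pairs can be restricted over any localization of its target.

Suppose $x$ is a closed point of a noetherian fiber $u^{-1}(y)$. After restriction over $\operatorname{Spec}\mathcal O_y$, the sets $\{x\}$ and $u^{-1}(y)$ are closed, with quasi-compact complements. We obtain the *local trace*
$$\alpha_x:R\Gamma_xG=R\Gamma_{\{x\}}(X,G)\to R\Gamma_{u^{-1}(y)}(X,G)=R\Gamma_yRu_*G\to R\Gamma_yF.$$
Local traces are compatible with composition and restriction. The terms of a Cousin complex are $u_*$-acyclic. If $G$ and $F$ are Cousin complexes and $\alpha$ is given by a map of complexes $u_*G\to F$, then $\alpha_x$ is its component $G(x)\to F(y)$.

### 3.2. Products of projective lines

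Let $P=(\mathbb P^1_{\mathbb Z})^r$, and let $p:P\times Y\to Y$ be the projection. Put $F_P=p^*F\otimes\Omega^r_{P/\mathbb Z}[r]$. A fixed isomorphism $H^r(P,\Omega^r)\cong\mathbb Z$ gives $\operatorname{tr}:Rp_*F_P\xrightarrow{\sim}F$. The following is standard.

**Lemma 3.2.1.** *The map $\operatorname{tr}$ makes $F\mapsto F_P$ right adjoint to $Rp_*$ on $D_{qc}$.*

*Proof.* We may assume $r=1$. It suffices to show that $Rp_*R\mathcal Hom(G,F_P)\to R\mathcal Hom(Rp_*G,F)$ is an isomorphism, which can be checked on sections over affine open subsets of $Y$. For affine $Y$, it is enough to test the generators $G=\mathcal O$ and $G=\mathcal O(-1)$. In the first case the map is $\operatorname{tr}$. In the second both sides vanish. ∎

Write $P\times(Y,F)$ for the pair $(P\times Y,F_P)$. By the lemma, *a morphism $(X,G)\to P\times(Y,F)$ is the same as a morphism $(X,G)\to(Y,F)$ together with a map $X\to P$.* This operation is therefore associative and functorial in both arguments. It commutes with localization of $Y$. For a closed immersion $i$ and a map $\beta:i_*G\to F$, the morphism $P\times\beta$ is $p^*\beta\otimes1$.

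The next lemma lets us use ideals that are not finitely generated.

**Lemma 3.2.2.** *Let $(R,\mathfrak m)$ be a local ring in which $\mathfrak m$ is the radical of a finitely generated ideal. Let $V$ be a zero-dimensional $R$-module, and let $x$ be a point of codimension $c$ in the closed fiber of $\operatorname{Spec}R[\mathbf z]$, where $\mathbf z=(z_1,\dots,z_r)$. Then $H^j_x(V[\mathbf z])=0$ for $j\ne c$. For every ideal $J\subset R$,*
$$H^c_x\bigl(({}_JV)[\mathbf z]\bigr)\xrightarrow{\sim}{}_JH^c_x(V[\mathbf z]).$$

*Proof.* By (3) and induction we may assume $r=1$. Let $K$ be obtained from $V[z]$ by inverting the monic polynomials; these act injectively. A polynomial outside $\mathfrak m[z]$ is a unit times a monic polynomial, plus an element of $\mathfrak m[z]$. The latter acts locally nilpotently. So $K$ is a zero-dimensional module at the generic point $\xi$ of the closed fiber.

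Each element of $K/V[z]$ is supported at finitely many closed points. Thus $K/V[z]$ is a direct sum of zero-dimensional modules $K(x)$ at the closed points of the fiber. It follows that $R\Gamma_\xi V[z]=K$ and $R\Gamma_xV[z]=K(x)[-1]$.

Finally, $K$ and $K/V[z]$ are the directed unions, over monic $g$, of the modules
$$V\otimes_Rg^{-1}R[z]\qquad\text{and}\qquad V\otimes_R(g^{-1}R[z]/R[z]).$$
In both cases the second factor is $R$-free. Hence the formation of $K$ and of each $K(x)$ commutes with ${}_J(-)$. ∎

Now let $Y\in\mathbb T_{\rm aff}$ and $M\in\operatorname{Coz}_\Delta(Y)$. Put $\delta=p^\sharp\Delta$; this function need not increase under specialization. By (3) and the lemma, for every $x\in P\times Y$,
$$R\Gamma_xM_P=H(x)[-\delta(x)]\tag{4}$$
for a zero-dimensional module $H(x)$. Define the *layers* of $M_P$ by
$$G_{a,t}=\Bigl(\bigoplus_{\Delta(p(x))=a,\ t(x)=t}i_xH(x)\Bigr)[t-a].$$

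**Corollary 3.2.3.** *For each integer $b$ there is a finite sequence of maps*
$$F_0\to F_1\to\dots\to F_l=M_P$$
*in $D_{qc}(P\times Y)$ whose successive cones are the layers with $a\le b$, each occurring once. Here $F_0=(\sigma_{>b}M)_P$, with $\sigma$ the brutal truncation.*

*Proof.* A sheaf on a noetherian scheme whose local cohomology at each point is concentrated in the codimension of that point is resolved by its Cousin complex; this holds for arbitrary abelian sheaves [RD, IV, 2.6]. On $P\times\operatorname{Spec}\mathcal O_y$, the sheaf $p^*i_yM(y)\otimes\Omega^r$ is supported on the closed fiber. By Lemma 3.2.2 it has such a resolution on that fiber. The terms are quasi-coherent, so the resolution stays exact after direct image along the affine map to $P\times Y$.

Take the direct sum over the points $y$ with $\Delta(y)=a$. Now filter $M$, and these resolutions, by brutal truncations. ∎

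### 3.3. A representability theorem

Let $f:X\to Y$ be in $\mathbb T_{\rm aff}$. A *chart* for $f$ is a map $c:X\to P$ that lands in an affine open set $P_0$ and makes $X$ a patch of $P_0\times Y$. Charts exist, with $P_0=\mathbb A^r$.

A *neighborhood* for $c$ is a localization $U$ of $P\times Y$ such that $(c,f)$ factors through a closed immersion $i:X\to U$, and such that some affine open subset of $U$ contains $X$. Neighborhoods exist, and the intersection of two is again one.

Call a map $\alpha:i_*C\to M_P|_U$ in $D(U)$, with $C\in\operatorname{Coz}_\Delta(X)$, *universal* if it induces a bijection
$$\operatorname{Hom}(N,C)\xrightarrow{\sim}\operatorname{Hom}_{D(U)}(i_*N,M_P|_U)$$
for every $N\in\operatorname{Coz}_\Delta(X)$.

**Proposition 3.3.1.** *Let $I$ be the ideal of $X$ in $U$.*

(i) *A universal map exists.*

(ii) *A map $\alpha$ is universal if and only if, for each $x\in X$, the local trace $\alpha_x$ maps $C(x)$ isomorphically onto ${}_IH(x)$.*

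(iii) *$\operatorname{Ext}^j_U(i_*N,M_P|_U)=0$ for all $N\in\operatorname{Coz}_\Delta(X)$ and $j<0$.*

*Proof.* Since $i_*N$ is extended by zero from any open set containing $X$, we may assume $U=\operatorname{Spec}R$. Put $B=R/I$, $F=M_P|_U$, and $Z^n=\{x\in X:\Delta(x)\ge n\}$. Restrict the sequence of Corollary 3.2.3 to $U$. Note that $\delta=\Delta$ on $X$.

*Step 1: a vanishing statement.* Let $L$ be a finitely generated $B$-module whose support misses $S_{a,t}$. By Lemma 2.2.1, finitely many sets $D(g)$ with $g\in\operatorname{Ann}_RL$ cover $S_{a,t}\cap U$. So $G_{a,t}$ is a finite direct sum of complexes, on each of which one of these $g$ acts bijectively. Therefore
$$\operatorname{Ext}^*_R(L',G_{a,t})=0\qquad\text{for every submodule }L'\subset L.\tag{5}$$
If $\operatorname{Supp}L\subset Z^n$, this applies whenever $a-t<n$. The other layers lie in degrees $\ge n$, and so does $F_0$ for large $b$. Thus
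$$\operatorname{Ext}^j_R(L,F)=0\qquad(j<n,\ \operatorname{Supp}L\subset Z^n).\tag{6}$$

*Step 2: the candidate.* Let $E$ be a minimal injective resolution over $B$ of the bounded-below complex $R\operatorname{Hom}_R(B,F)$. Minimality means that $\ker d^j$ is essential in $E^j$.

We claim that $E^j$ has no nonzero submodule supported in $Z^{j+1}$. Otherwise, take the least $j$ for which it has one. Then $\ker d^j$ contains a nonzero cyclic submodule $L$ supported in $Z^{j+1}$. By (6), its inclusion lifts to a map $L\to E^{j-1}$. That map is zero by the choice of $j$, a contradiction.

Define a subcomplex $C\subset E$ by
$$C^n=\{e\in E^n:\operatorname{Supp}Be\subset Z^n,\ \operatorname{Supp}B\,de\subset Z^{n+1}\},$$
and let $\alpha:C\to F$ be the natural map. For a Cousin complex $N$, the claim shows that there is no nonzero graded map $N\to E$ of negative degree. Every map of complexes $N\to E$ lands in $C$. Hence (iii) holds, and $\operatorname{Hom}(N,C)=\operatorname{Hom}_{D(R)}(N,F)$. It remains to identify the terms of $C$.

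*Step 3: the terms of $C$.* Fix $n$ and take $b\ge n+r+1$. Let $L$ be a finitely generated $B$-module supported in $Z^n$. Put
$$\Psi^j(G)=\varinjlim_{L'}\operatorname{Ext}^j_R(L',G),$$
where $L'$ runs over the submodules of $L$ such that $L/L'$ is supported in $Z^{n+1}$. The finitely generated $L'$ are cofinal, because $X\setminus Z^{n+1}$ is quasi-compact.

By the claim in Step 2, $\operatorname{Ext}^n_R(L',F)=\operatorname{Hom}(L',\ker d^n)$, and each such homomorphism extends uniquely to $L\to E^n$. The extensions obtained are exactly the maps into $C^n$. Hence
$$\Psi^n(F)=\operatorname{Hom}(L,C^n).\tag{7}$$

Applying $H^n_x$ to maps $L'[-n]\to G$ gives a map, natural in $L$ and $G$,
$$\rho_G:\Psi^n(G)\longrightarrow\prod_{x\in X,\ \Delta(x)=n}\operatorname{Hom}(L,H^n_xG).$$
We show that $\rho_F$ is injective, with image the direct sum. First consider the layers.

(a) If $G=F_0$, or $G=G_{a,t}$ with $a-t\ne n$, then $\Psi^j(G)=0$ for $j\le n+1$. For $a-t<n$ use (5). For $a-t>n+1$, and for $F_0$, this holds by degree. If $a-t=n+1$, the image of a map $L'\to\bigoplus H(x)$ is killed by $I$. It therefore lies in the summands with $x\in X$, and is supported in $Z^{n+1}$. So the map vanishes in the direct limit.

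(b) If $a-t=n$, then $\Psi^j(G_{a,t})=0$ for $j<n$. Using finitely generated $L'$, we see that $\rho_{G_{a,t}}$ is an isomorphism onto the direct sum.

(c) Suppose $\operatorname{Supp}L=\overline{\{x\}}$ with $\Delta(x)=n$, and let $a-t=n$. The only point of this support that can lie in $S_{a,t}$ is $x$. It does so only when $G_{a,t}$ is the layer containing $x$. By (5) and (a), all other layers have $\Psi^j=0$ for $j\le n+1$. The long exact sequences and (b) show that each $\rho_{F_k}$ is bijective for such $L$.

Now let $L$ be arbitrary. A nonzero map $L\to H^n_xF_k$ factors through a quotient as in (c). So the image of $\rho_{F_k}$ contains the direct sum. We prove injectivity and the reverse inclusion by induction on $k$. Let $G$ be the cone of $F_{k-1}\to F_k$. The sequences
$$0\to H^n_xF_{k-1}\to H^n_xF_k\to H^n_xG\to0$$
are exact, since all this local cohomology lies in degree $n$. A diagram chase gives injectivity of $\rho_{F_k}$.

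Given $\psi\in\Psi^n(F_k)$, its image in $\Psi^n(G)$ has finitely many nonzero components. Subtract from $\psi$ finitely many elements, each with a single component, so as to make this image zero. The result comes from $\Psi^n(F_{k-1})$, and so has finitely many components. This completes the induction.

*Step 4: conclusion.* In (7), take $L=B/\mathfrak b$ and pass to the union over the ideals with $V(\mathfrak b)\subset Z^n$. We obtain
$$C^n\cong\bigoplus_{x\in X,\ \Delta(x)=n}{}_IH(x).$$
So $C$ is a Cousin complex, which proves (i). By the definition of $\rho$, the map $\alpha_x$ is the inclusion of ${}_IH(x)$. Any other map $i_*N\to F$ comes from a unique map $N\to C$. It is universal exactly when $N\to C$ is an isomorphism at every point. This proves (ii). ∎

Take $X=Y$ and $P=\operatorname{Spec}\mathbb Z$. Then the identity of $M$ is universal, so $\operatorname{Coz}_\Delta(Y)\to D(Y)$ is fully faithful. On noetherian spaces this is part of Suominen's theorem [Su].

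## 4. Pseudofunctorial behavior for affine schemes

We now construct $(-)^\sharp$ on $\mathbb T_{\rm aff}$. Comparing two factorizations through their product is a classical device; see [RD, III, §8] and [LNS, §8.3].

### 4.1. Independence of the chart

For a chart $c$ of $f:X\to Y$, and Cousin complexes $N$ on $X$ and $M$ on $Y$, put
$$\operatorname{Hom}_c(N,M)=\operatorname{Hom}_{D(U)}(i_*N,M_P|_U).$$
By Proposition 3.3.1(ii), restriction to a smaller neighborhood preserves universal maps, and so is bijective on these groups. Thus $\operatorname{Hom}_c$ does not depend on $U$.

A morphism of charts $c'\to c$ is a map $u:P'\to P$ with $uc'=c$. If $U$ is a neighborhood for $c$, then $(u\times1)^{-1}U$ is one for $c'$. Composition with $u\times(Y,M)$, restricted over $U$, gives a map $u_*:\operatorname{Hom}_{c'}\to\operatorname{Hom}_c$. This is functorial in $u$.

**Lemma 4.1.1.** *There is a transitive system of bijections between the groups $\operatorname{Hom}_c(N,M)$ that includes all the maps $u_*$.*

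*Proof.* The product $(c',c)$ of two charts is a chart. The projection $P'\times P\to P$ induces a bijection, by Lemma 3.2.1 applied to $P'\times U\to U$. Use the bijections
$$(\mathrm{pr}_2)_*(\mathrm{pr}_1)_*^{-1}:\operatorname{Hom}_{c'}\to\operatorname{Hom}_c.$$
Triple products show that they are transitive. The graph of $u:c'\to c$ is a section of $\mathrm{pr}_1$ whose composite with $\mathrm{pr}_2$ is $u$. So $u_*$ is the bijection just defined. ∎

We denote the common value by $\operatorname{Hom}_f(N,M)$.

### 4.2. Composition

Let $X\xrightarrow fY\xrightarrow gZ$ have charts $c:X\to P$ and $e:Y\to Q$. Then $(c,ef)$ is a chart for $gf$. Choose a neighborhood $V$ for $e$ and a neighborhood $U\subset P\times V$ for $(c,ef)$. The inverse image $U_Y\subset P\times Y$ of $U$ is a neighborhood for $c$.

For $\alpha\in\operatorname{Hom}_f(L,N)$ and $\beta\in\operatorname{Hom}_g(N,M)$, define $\beta\alpha$ as the composite of morphisms of pairs
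$$(X,L)\xrightarrow{\ \alpha\ }\bigl(P\times(Y,N)\bigr)\big|_{U_Y}\xrightarrow{P\times\beta}\bigl(P\times Q\times(Z,M)\bigr)\big|_U.\tag{8}$$
This is compatible with shrinking $U$ and $V$. It is also compatible with morphisms of charts: use the inverse images of $U$ and $V$, and the functoriality of the product in both arguments. So $\beta\alpha\in\operatorname{Hom}_{gf}(L,M)$ is well defined.

For a third morphism $\gamma$, both bracketings are the restriction of $(P\times Q\times\gamma)(P\times\beta)\alpha$ over a small enough neighborhood. Identities are given in the chart $\operatorname{Spec}\mathbb Z$. We have thus defined a category over $\mathbb T_{\rm aff}$. By the remark ending §3, its fiber over $X$ is $\operatorname{Coz}_\Delta(X)$.

**Proposition 4.2.1.** *This category is fibered over $\mathbb T_{\rm aff}$.*

*Proof.* Universal morphisms exist by Proposition 3.3.1. We must show that $\beta\alpha$ is universal when $\alpha$ and $\beta$ are.

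Let $x\in X$, $y=f(x)$ and $n=\Delta(x)$, and let $J$ be the ideal of $Y$ in $\mathcal O_{V,y}$. By (4) and universality, $R\Gamma_y\beta$ is a shift of the inclusion ${}_JH(y)\subset H(y)$. By (3) and Lemma 3.2.2, $P\times\beta$ maps $H^n_x(N_P)$ isomorphically onto ${}_JH^n_x(M_{P\times Q})$.

Also, $\alpha_x$ identifies $L(x)$ with the part of $H^n_x(N_P)$ killed by the ideal of $X$. Hence (8) identifies $L(x)$ with the part of $H^n_x(M_{P\times Q})$ killed by the ideal of $X$ in $U$. Now apply Proposition 3.3.1(ii). ∎

A choice of universal morphisms $f^\sharp M\to M$ therefore defines a pseudofunctor on $\mathbb T_{\rm aff}$ [SGA1, VI, §§7–8].

### 4.3. Traces, patches and finite maps

If $t(x)=0$, a morphism $\alpha\in\operatorname{Hom}_f(N,M)$ has a local trace
$$N(x)\to H(x)\xrightarrow{\operatorname{tr}_x}M(y).$$
By §3.1 it is independent of the chart. It is compatible with composition, because $P\times\beta$ lies over $\beta$. For the universal morphism we denote it by $\tau_x$.

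If $a:X\to Y$ is a patch, use the chart $\operatorname{Spec}\mathbb Z$. The inclusion $a^\flat M\to M|_U$ is universal. So the traces identify $a^\sharp M$ with $a^\flat M$, compatibly with composition.

If $f$ is finite, then $P\times Y$ is a neighborhood for any chart, and $f_*N$ is a Cousin complex. Lemma 3.2.1 and full faithfulness give
$$\operatorname{Hom}_f(N,M)=\operatorname{Hom}_{D(Y)}(f_*N,M)=\operatorname{Hom}(f_*N,M).\tag{9}$$
In particular, the traces of a finite map form a map of complexes. For one-point schemes, (9) identifies $f^\sharp V$ with $\operatorname{Hom}_R(S,V)$ and the trace with evaluation at $1$. Together with Proposition 3.3.1, this completes step (A).

## 5. Smooth maps

In this section we prove the affine case of part (iii) of the Main Theorem. A map is *essentially smooth* if locally it is given by a ring of fractions of a smooth algebra. Let $f=hi$ be in $\mathbb T_{\rm aff}$, where $W$ is the spectrum of such a ring, of relative dimension $d$ over $Y$.

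### 5.1. An isomorphism

A *presentation* of $W$ is a map $k:W\to\mathbb A^r\subset P$ that induces a regular closed immersion of $W$ into the spectrum $U$ of a ring of fractions of $\mathcal O(Y)[\mathbf z]$. Presentations exist because closed immersions between smooth schemes are regular.

The Koszul complex gives the fundamental local isomorphism
$$R\operatorname{Hom}_U(\mathcal O_W,\Omega^r_{U/Y}[r])\cong\Omega^d_{W/Y}[d].$$
It commutes with localization and with change of the base $Y$. It is transitive for composites of regular immersions, up to a sign depending only on the relative dimensions [Co, §2.5].

The module $\mathcal O_W$ is perfect over $U$, and $W$ and $U$ are flat over $Y$. Tensoring with $M$ therefore gives
$$R\operatorname{Hom}_U(\mathcal O_W,M_P|_U)\cong h^\diamond M.\tag{10}$$
Let $\kappa_k:k_*h^\diamond M\to M_P|_U$ be the resulting map. Composition with it gives a bijection
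$$\theta_k:\operatorname{Hom}_{D(W)}(i_*N,h^\diamond M)\xrightarrow{\sim}\operatorname{Hom}_f(N,M).$$

**Lemma 5.1.1.** *After multiplication by a sign depending only on $d$ and $r$, the bijection $\theta_k$ is independent of $k$.*

*Proof.* Let $k':W\to\mathbb A^{r'}$ be another presentation. Extend $k'$ to $U$, and let $s:U\to P'\times U$ be its graph. Then $(k',k)=sk$ is a presentation, and $\kappa_{(k',k)}=\pm\kappa_s\circ s_*\kappa_k$.

The composite $\operatorname{tr}\circ\kappa_s$ is multiplication by a unit whose formation commutes with base change. This unit is pulled back from the tautological section over $\mathbb A^{r'}_{\mathbb Z}$, so it is a universal sign. The identifications $(M_P)_{P'}=M_{P'\times P}=(M_{P'})_P$ come from isomorphisms of line bundles on $P'\times P$ over $\mathbb Z$. They therefore agree up to sign with those given by exterior products. Hence
$$\theta_k=\pm\theta_{(k',k)}=\varepsilon(d,r,r')\,\theta_{k'},$$
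where the sign $\varepsilon$ depends only on the three integers.

Apply this to $X=W=\mathbb A^d_{\mathbb Q}$, which has presentations for every $r\ge d$. We get $\varepsilon(d,r,r')=\varepsilon(d,r,d)\varepsilon(d,r',d)$. So $\theta=\varepsilon(d,r,d)\theta_k$ is independent of $k$. ∎

### 5.2. The map $\eta$

Let $\eta:i_*f^\sharp M\to h^\diamond M$ correspond under $\theta$ to the universal morphism. Its formation commutes with restriction to principal open subsets of $W$ and $Y$.

**Proposition 5.2.1.** *The map $\eta$ induces the isomorphisms* (2)*. If $i$ is the identity, $\eta$ is an isomorphism.*

*Proof.* Since $\mathcal O_W$ is perfect, (4) and (10) identify $H_x^{\Delta(x)}h^\diamond M$ with the part of $H(x)$ killed by the ideal of $W$. So (2) follows from Proposition 3.3.1(ii).

Suppose $X=W$. The ring $\mathcal O_{W,x}$ is a localization of an étale algebra over $\mathcal O_y[z_1,\dots,z_d]$. By Lemma 3.2.2, $R\Gamma_xh^\diamond M$ is concentrated in degree $\Delta(x)$. Hence the cone $G$ of $\eta$ satisfies $R\Gamma_xG=0$ for all $x$. If $G\ne0$, choose $x$ with $G_x\ne0$ and $\Delta(x)$ minimal. Then $R\Gamma_xG=G_x$, a contradiction. ∎

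## 6. The main theorem

We extend $(-)^\sharp$ from $\mathbb T_{\rm aff}$ to $\mathbb T$, and prove all of the Main Theorem except (iv).

### 6.1. The construction for a general map

Let $f:\mathcal X\to\mathcal Y$ be in $\mathbb T$. A *patch of $f$* consists of patches $T\to\mathcal X$ and $b:S\to\mathcal Y$ such that $f$ induces a map $\varphi:T\to S$ in $\mathbb T_{\rm aff}$. Put $M_\varphi=\varphi^\sharp b^\flat M$.

If $\varphi':T'\to S'$ is in turn a patch of $\varphi$, with inclusion $a:T'\to T$, then §4 gives transitive isomorphisms of complexes
$$M_{\varphi'}\cong a^\flat M_\varphi.\tag{11}$$
Define
$$(f^\natural M)(x)=\varinjlim M_\varphi(x),$$
the limit being taken over the patches of $f$ consisting of fat points at $x$ and $f(x)$. By (11), for *any* patch $\varphi:T\to S$ through $x$, the module $M_\varphi(x)$ is identified with the part of $(f^\natural M)(x)$ killed by the ideal of $T$.

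The comparison and unit isomorphisms and the traces of §4 pass to these limits. So do the identities they satisfy. This is step (B).

Let $x\leadsto x'$, with $\Delta(x')=\Delta(x)+1$. The submodules $M_\varphi(x)$, for patches $\varphi$ through $x'$, exhaust $(f^\natural M)(x)$. Each carries a map $d_{x,x'}$. By §2.1, any two such patches, once localized at $x'$ and $f(x')$, are contained in a third. By (11) the maps therefore agree, and they define
$$d_{x,x'}:(f^\natural M)(x)\to(f^\natural M)(x').$$

Take open sets $\operatorname{Spf}B\to\operatorname{Spf}A$ as in §1.2. For $x\in\operatorname{Spf}B$, each element $m\in(f^\natural M)(x)$ lies in $M_\varphi(x)$ for a patch of the form $\operatorname{Spec}B/J\to\operatorname{Spec}A/I$. Hence $d_{x,x'}m=0$ for almost all $x'\in\operatorname{Spf}B$, and $d^2m=0$. We obtain a Cousin complex $f^\sharp M$, functorial in $M$.

The comparison and unit isomorphisms commute with the maps $d_{x,x'}$, since they do so on patches. So $(-)^\sharp$ is a pseudofunctor satisfying (i). Property (ii) follows from §4.3.

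### 6.2. Property (iii) and uniqueness

By (10) and Proposition 3.3.1(iii), the sheaves $\mathcal Ext^j(i_*f^\sharp M,h^\diamond M)$ vanish for $j<0$. Derived-category maps between these two complexes therefore form a sheaf on $W$. The local maps $\eta$ of §5.2 glue, and Proposition 5.2.1 gives (iii).

By (ii), it suffices to prove uniqueness for maps in $\mathbb T_{\rm aff}$. Such a map has a factorization as in §5. Suppose another differential on $f^\natural M$ admits a map $\eta'$ inducing the same isomorphisms (2). Then $\theta(\eta')$ corresponds to a map from this complex to $f^\sharp M$ that is the identity at every point. So the two differentials agree. ∎

## 7. Traces and duality

We prove the Duality Theorem, and use it to identify our pseudofunctor with that of [LNS] on $\mathbb F_c$.

### 7.1. Traces detect morphisms

**Lemma 7.1.1.** *Let $f\in\mathbb T$ be a locally finite-type map of ordinary schemes. If $\phi:N\to f^\sharp M$ is a map of Cousin complexes with $\tau_x\phi(x)=0$ for all $x$, then $\phi=0$.*

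*Proof.* We show that $\phi(x)=0$ by induction on $t=t(x)$. If $t=0$, then by (1) the kernel of $\tau_x$ contains no nonzero $\mathcal O_x$-submodule.

Let $t>0$, and let $m$ be in the image of $\phi(x)$. Pass to a patch of $f$ that contains $m$, whose target is a fat point $\operatorname{Spec}R$, and whose source $T$ is irreducible and of finite type over $R$, with generic point $x$. On this patch $d(\mathcal O_xm)=0$, by induction.

A Noether normalization of $T_{\rm red}$ lifts to a finite map $g:T\to\mathbb A^t_R$. By Proposition 5.2.1, the $\sharp$-pullback of the $R$-module $V$ to $\mathbb A^t_R$ is a resolution of $V[\mathbf z]$, up to shift. The trace of $g$ is a map of complexes, so it sends $\mathcal O_xm$ into $V[\mathbf z]$. The image is divisible by $z_1$, and hence is zero. By (1) applied to $g$, we get $m=0$. ∎

### 7.2. Proof of the Duality Theorem

The assertions are local on the target, so let $\mathcal Y=\operatorname{Spf}A$. Finitely many fat points $T_j$ of $\mathcal X$ have a schematic closure $X$. On $\operatorname{Spf}B$ it is defined by the kernel of $B\to\prod\mathcal O(T_j)$, the product being over the $T_j$ in that open set. It is an ordinary scheme, proper over some $\operatorname{Spec}A/I$ with $I$ open.

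Every Cousin complex on $\mathcal X$ is the directed union of the subcomplexes killed by the ideals of such $X$. By (ii), we may therefore assume that $f:X\to Y$ is a proper map of ordinary schemes, with $Y$ affine.

*The trace is a map of complexes.* We follow the reduction to finite maps and the projective line in [RD, VII, §2]. Let $m\in(f^\sharp M)(x)$ and $n=\Delta(x)$. Let $y'$ be a specialization of $y=f(x)$ with $\Delta(y')=n+1$. We must show that
$$\sum_{f(x')=y'}\tau_{x'}d_{x,x'}m=d_{y,y'}\tau_xm,\tag{12}$$
where the right side is zero if $t(x)>0$. Replace $X$ by the closure of a fat point whose ideal kills $m$, replace $Y$ by its schematic image, and localize at $y'$.

Suppose $y\ne y'$. Then $\Delta(y)=n$, so $t(x)=0$. Every other point $x'$ of $X$ satisfies $\Delta(x')\ge n+1\ge\Delta(f(x'))$, so $t(x')=0$ as well. Thus $f$ is proper and quasi-finite, hence finite. Now (12) follows from (9).

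Suppose $y=y'$. Then $Y$ has one point and $X$ is an irreducible curve. First let $X=P\times Y$ with $P=\mathbb P^1$, and let $K$ be the Cousin resolution of $M_P$ from Corollary 3.2.3. On the two standard affine open sets the isomorphism $K\cong M_P$ is universal. So $K=f^\sharp M$, and its traces are the local traces of $\operatorname{tr}:f_*K\to M$. The complex $f_*K$ lies in degrees $\le n+1$ and $M$ lies in degree $n+1$. Hence $\operatorname{tr}$ is a map of complexes, and (12) holds.

For a general curve $X$, choose $z\in\mathcal O_x$ whose residue is transcendental over $k(y)$. Let $X'$ be the schematic closure of its graph in $\mathbb P^1\times X$. Both $X'\to X$ and $X'\to\mathbb P^1\times Y$ are finite. The second map gives (12) for $X'$, by transitivity of traces. The first is an isomorphism at the generic point, so $m$ is the trace of an element on $X'$. This gives (12) for $X$.

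*Bijectivity.* Injectivity is Lemma 7.1.1. A map of complexes $\gamma:f_*N\to M$ defines a morphism of pairs $(X,N)\to(Y,M)$. Let $U\subset X$ be affine open. Choose $c:U\to\mathbb A^r\subset P$ so that $U\to\mathbb A^r\times Y$ is a closed immersion. Since $f$ is separated, the graph of $c$ is closed in $\mathbb A^r\times X$.

By Lemma 3.2.1, the identity of $N|_U$ gives a morphism $(U,N|_U)\to P\times(U,N|_U)$ over this graph. Restrict it to $\mathbb A^r\times U$ and extend by zero to $\mathbb A^r\times X$. Composing with $P\times\gamma$ gives an element of $\operatorname{Hom}_{f|_U}(N|_U,M)$. By §3.1 its local traces are the components of $\gamma$.

We thus get maps $\phi_U:N|_U\to(f^\sharp M)|_U$ with $\tau_x\phi_U(x)=\gamma_x$ whenever $t(x)=0$. By Lemma 7.1.1 they glue to a map $\phi$.

A component $N(x)\to M(y)$ of $\gamma$ can be nonzero only if $f(x)\leadsto y$ and $\Delta(y)=\Delta(x)$. This forces $y=f(x)$ and $t(x)=0$. Hence $\tau\circ f_*\phi=\gamma$. ∎

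### 7.3. Comparison with the noetherian theory

Let $(-)^L$ denote the pseudofunctor of [LNS]. We use the following published facts.

1. It has transitive traces at the points with $t(x)=0$ [Sa, §2.2].
2. For closed immersions, open immersions and maps $\operatorname{Spec}\Sigma^{-1}B\to\operatorname{Spec}B$, the traces identify $f^LM$ with the complex described in (ii). See [Sa, §2.2] and [LNS, 4.3.3, 10.3.6].
3. For pseudo-proper maps it satisfies the conclusion of the Duality Theorem [Sa, §1, results 1) and 5)].

Thus, for $f$ proper or a local embedding of ordinary schemes in $\mathbb F_c$, there is a unique isomorphism $\lambda_f:f^L\to f^\sharp$ compatible with traces. Within each of these two classes, $\lambda$ is compatible with composition.

Let $f:X\to Y$ be in $\mathbb T_{\rm aff}\cap\mathbb F_c$. A chart gives a factorization $X\xrightarrow eP\times Y\xrightarrow pY$ in $\mathbb F_c$. Define $\lambda_f$ as the composite of $\lambda_e$ and $\lambda_p$. It is characterized by $\tau_e\lambda_f=\lambda_p\tau_e$, where $\tau_e$ denotes the injective traces of $e$.

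For a morphism of charts $u:c'\to c$, we have $\tau_e=\tau_u\tau_{e'}$ and $\tau_u\lambda_{p'}=\lambda_p\tau_u$. So $\lambda_f$ is independent of the chart.

Now factor a second map as $g=qj$, with $j:Y\to Q\times Z$. Put $j_1=1_P\times j$, and let $p_1:P\times Q\times Z\to Q\times Z$ be the projection, so that $jp=p_1j_1$. The two resulting isomorphisms $(jp)^L\to p^\sharp j^\sharp$ are both compatible with traces. They agree by Lemma 7.1.1 for $p$. Suppressing comparison isomorphisms, we get
$$\lambda_f\lambda_g=\lambda_e\lambda_p\lambda_j\lambda_q=\lambda_e\lambda_{j_1}\lambda_{p_1}\lambda_q=\lambda_{j_1e}\lambda_{qp_1}=\lambda_{gf}.$$

Finally, by facts 1 and 2, $(-)^L$ is recovered from its values on patches by the procedure of §6.1. So $\lambda$ extends to $\mathbb F_c$. Every step in its definition was forced by compatibility with traces and composition. This proves (iv) and completes the proof of the Main Theorem. ∎

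## 8. Two counterexamples

The first example shows that arbitrary weak codimension functions cannot be allowed. The second shows that Cousin complexes cannot be replaced by derived categories.

### 8.1. The Thomason condition

**Proposition 8.1.1.** *Define $\mathbb T'$ like $\mathbb T$, but allow all weak codimension functions. There is no $\operatorname{Coz}$-valued pseudofunctor on $\mathbb T'$ that has transitive traces, satisfies* (ii)*, and whose traces for finite maps are maps of complexes.*

*Proof.* *The ring.* Enumerate the field $K=\mathbb Q(s,u)$ as $k_1,k_2,\dots$. For $a\in\mathbb Q$ put $R_a=\mathbb Q[s,u]_{(s,u-a)}$. Each element of $K$ lies in $R_a[1/s]$ for almost all $a$. So we can choose distinct $a_n\in\mathbb Q$ and integers $0<N_1<N_2<\cdots$ with
$$k_1,\dots,k_n\in s^{-N_n}R_{a_n}.$$
Choose integers $e_n>n(N_n+1)^{n+1}$, and put
$$w_n=s/(u-a_n)^{e_n},\qquad O_n=\mathbb Q(w_n)[u]_{(u-a_n)}.$$
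Then $O_n$ is a discrete valuation ring of $K$ containing $R_{a_n}$. The $\mathbb Q(w_n)$-vector space $O_n/sO_n$ has dimension $e_n$ and is spanned by the powers of $u$. For $m\ne n$ we have $w_m\in sO_n$.

Let
$$A=\mathbb Q[s,\,su,\,w_1^{N_1},\,w_2^{N_2},\dots],$$
and let $\mathfrak p_n$ be the center of $O_n$ on $A$. These primes are distinct, and $A/\mathfrak p_n=\mathbb Q[w_n^{N_n}]$. Let $f:X=\operatorname{Spec}A[u]\to Y=\operatorname{Spec}A$ be the natural map. On both schemes put $\Delta(x)=2-\operatorname{tr.deg}_{\mathbb Q}k(x)$. Then $f$ is in $\mathbb T'$, and $\Delta(\mathfrak p_n)=1$. The equation
$$(u-a_n)^{e_nN_n}=s^{N_n}/w_n^{N_n}$$
shows that $f$ is finite over $\operatorname{Spec}A_{\mathfrak p_n}$.

*The complex.* Let $J_n\subset K$ be the $\mathbb Q(w_n)$-span of $sO_n+Ak_1+\dots+Ak_n$. Modulo $sO_n$, it is spanned by the products of $k_1,\dots,k_n$ with the monomials in
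$$s,\ su,\ w_1^{N_1},\ \dots,\ w_{n-1}^{N_{n-1}}$$
whose exponents are all at most $N_n$. Indeed, $w_n^{N_n}$ is a scalar, and every other monomial in the generators of $A$ lies in $s^{N_n+1}O_n$. So $\dim J_n/sO_n<e_n$. Hence some power of $u$ is not in $J_n$.

An element of $A\setminus\mathfrak p_n$ acts bijectively on $K/sO_n$ and preserves the finite-dimensional subspace $J_n/sO_n$. Therefore $J_n$ is an $A_{\mathfrak p_n}$-module, and $K/J_n$ is zero-dimensional at $\mathfrak p_n$. Each $k_i$ lies in almost all $J_n$. We thus have a Cousin complex on $Y$, in degrees $0$ and $1$:
$$M=\Bigl(K\longrightarrow\bigoplus_nK/J_n\Bigr).$$

*The contradiction.* Suppose the pseudofunctor exists, and let $\xi$ be the generic point of $X$. By transitivity and (ii) for $\operatorname{Spec}K\to X$ and $\operatorname{Spec}K\to Y$, the trace $\tau_\xi:(f^\sharp M)(\xi)\to K$ is bijective. Let $\nu=\tau_\xi^{-1}(1)$. Restricting over $\operatorname{Spec}A_{\mathfrak p_n}$, where $f$ is finite, gives
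$$\sum_{f(x)=\mathfrak p_n}\tau_x(u^j\,d_{\xi,x}\nu)=u^j\bmod J_n\qquad(j\ge0).$$
So for every $n$, the section $d\nu$ has a nonzero component over $\mathfrak p_n$. But $X$ is quasi-compact, so a global section of a direct sum has only finitely many nonzero components. ∎

### 8.2. Derived categories

The next example is of the kind given by Neeman [Ne, Example 6.5].

**Proposition 8.2.1.** *There is no $D^+_{qc}$-valued pseudofunctor on $\mathbb T_{\rm aff}$ that is restriction for open immersions and is right adjoint to direct image for finitely presented closed immersions.*

*Proof.* Let $E=\mathbb Q_p/\mathbb Z_p$ and $\mathfrak n=\mathbb Z_p\epsilon\oplus E$. Let $B=\mathbb Z_p\oplus\mathfrak n$, with $\mathfrak n^2=0$. The scheme $\operatorname{Spec}B$ has two points, so height is a Thomason function. Regard $E$ as a module over $B/\mathfrak n$. Since $\epsilon B\cong B/\mathfrak n$,
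$$\operatorname{Ext}^2_B(B/\epsilon B,E)=\operatorname{Ext}^1_B(B/\mathfrak n,E)=\operatorname{Hom}_{\mathbb Z_p}(\mathfrak n,E)=E\oplus\mathbb Z_p.$$
Thus $R\operatorname{Hom}_B(B/\epsilon B,E)[1/p]\ne0$, although $E[1/p]=0$. The two factorizations of $B\to(B/\epsilon B)[1/p]$ therefore give non-isomorphic functors. ∎
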